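\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Surface exponents for long-range XY and Heisenberg ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary behavior of spin waves in classical XY and Heisenberg ferromagnets with couplings of order $|x-y|^{-d-\alpha}$ and aligned exterior spins. Our results hold at every temperature with positive spontaneous magnetization $m$. For $\alpha<1$ we prove two-sided pointwise bounds on the transverse correlations in a half-space, which are sharp up to an arbitrarily small power of the distance. The boundary exponent is an explicit function of $m$, and it is strictly larger than the value $\alpha/2$ given by the harmonic approximation. For all $\alpha<\min\{2,d\}$ we show that the transverse field in a bounded Lipschitz domain has a Gaussian scaling limit, governed by the fractional Laplacian with a critical Hardy potential.
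\end{abstract}

\maketitle

\section{Introduction}

We study how spin waves decay near the boundary of a set $\Lambda\subset\Z^d$ under the Gibbs measure
\begin{equation}\label{eq:model}
\dd\mu_\Lambda\ \propto\ \exp\Big(\beta\sum_{\{x,y\}\cap\Lambda\ne\emptyset}J_{xy}\,S_x\cdot S_y\Big)\prod_{x\in\Lambda}\dd S_x,
\qquad S_y=e\quad\text{for } y\notin\Lambda .
\end{equation}
Here $\Lambda$ is finite, $\beta>0$, and $e=(1,0,\dots,0)$. The spins $S_x=(\sigma_x,\vp_x)\in\R\times\R^{n-1}$ are unit vectors, and $\dd S_x$ is the uniform measure on the sphere. We consider the XY model $n=2$ and the Heisenberg model $n=3$. The couplings are $J_{xy}=J(x-y)$, where $J(0)=0$ and
\begin{equation}\label{eq:J}
J(x)=J(-x)>0\ \text{ for } x\neq0,\qquad \lim_{|x|\to\infty}|x|^{d+\alpha}J(x)=1,\qquad 0<\alpha<\min\{2,d\}.
\end{equation}
We write $\la\cdot\ra_\Lambda$ for the expectation. The spontaneous magnetization is
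\[
m=m(\beta)=\inf_{\Lambda}\la\sigma_0\ra_\Lambda\in[0,1).
\]
Our only assumption on the temperature is that $m>0$.

\subsection{Boundary decay of transverse correlations}

For $J(x)=|x|^{-d-\alpha}$ these models are ordered at low temperature, even when $d\le2$, and $m\to1$ as $\beta\to\infty$ (see \cite{KP76,FILS78}). In the ordered phase the transverse field $\vp$ is massless. For reflection positive couplings, the infrared bound of \cite{FILS78} controls its two-point function in the whole space. For Dyson's hierarchical vector model, Bleher and Major \cite{BM84,BM88} identified the scaling limit at low temperature. For nearest-neighbor models we refer to \cite{NW18,DW20,vEL23}.

Much less is known near a boundary, where Fourier methods are not available. Defects and interfaces in long-range models have been studied in the physics literature at the critical point (see \cite{BCS24,GP26}). To our knowledge, the boundary decay of correlations for \eqref{eq:model} has not been determined at any positive temperature in the ordered phase.

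Expanding \eqref{eq:model} to second order around $S\equiv e$ gives the fractional Laplacian with zero exterior data. Its Green function vanishes like the distance to the boundary raised to the power $\alpha/2$ (see \cite{Kul97,CS98}). This leads to the following question.
\begin{center}
\emph{Do transverse correlations have the boundary exponent $\alpha/2$ in the ordered phase?}
\end{center}

We show that they do not, and we compute the exponent. Let $\gamma=\gamma(\alpha,m)\in(\alpha/2,\alpha)$ be defined by
\begin{equation}\label{eq:gamma}
\alpha\int_0^1\frac{(1-t^\gamma)(t^{\alpha-1-\gamma}-1)}{(1-t)^{1+\alpha}}\dd t=\frac1m .
\end{equation}
The left-hand side increases from $1$ to $\infty$ as $\gamma$ runs from $\alpha/2$ to $\alpha$. Let $\HH=\{x\in\Z^d: x_d\ge1\}$, and let $\mu_\HH$ be any weak limit point of $\mu_\Lambda$ as $\Lambda\uparrow\HH$. For $x\ne z$ we set
\begin{equation}\label{eq:cG}
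\cG(x,z)=\Big(1\wedge\frac{x_d}{|x-z|}\Big)^{\gamma}\Big(1\wedge\frac{z_d}{|x-z|}\Big)^{\gamma}|x-z|^{\alpha-d}.
\end{equation}

\begin{Theorem}\label{Thm:main}
Let $n\in\{2,3\}$, $d\ge1$ and $\alpha\in(0,1)$. Assume \eqref{eq:J} and $m(\beta)>0$. Then for every $\eps>0$ there is a constant $C=C(d,n,\alpha,J,\beta,\eps)$ such that
\[
C^{-1}|x-z|^{-\eps}\,\cG(x,z)\ \le\ \la\vp_x\cdot\vp_z\ra_\HH\ \le\ C|x-z|^{\eps}\,\cG(x,z)\qquad\text{for all } x\ne z\in\HH .
\]
\end{Theorem}

Thus a boundary spin and a spin at height $R$ above it have correlation $R^{\alpha-d-\gamma+o(1)}$. Two boundary spins at distance $R$ have correlation $R^{\alpha-d-2\gamma+o(1)}$. Since $\gamma$ is strictly decreasing in $m$, these surface exponents \emph{depend on the temperature}. The value $\alpha/2$ is reached only in the limit $m\to1$.

In dimension one, the theorem covers the whole range \eqref{eq:J}. It requires neither reflection positivity nor low temperature. We do not know whether the factors $|x-z|^{\pm\eps}$ can be removed.

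\subsection{The scaling limit in bounded domains}

For $\alpha\ge1$ we do not obtain pointwise bounds. However, we can identify the scaling limit for every $\alpha$. Let $D\subset\R^d$ be open, and set $K(x)=|x|^{-d-\alpha}$ and $\kappa_D(x)=\int_{D^c}K(x-y)\dd y$. We consider the form
\begin{equation}\label{eq:form}
\cE_m(g,g)=\frac12\iint_{D\times D}|g(x)-g(y)|^2K(x-y)\dd x\dd y+\frac1m\int_D|g|^2\kappa_D\dd x .
\end{equation}
On functions vanishing outside $D$, the corresponding operator is
\begin{equation}\label{eq:Lm}
L_m=\cA+\Big(\frac1m-1\Big)\kappa_D,\qquad \cA g(x)=\mathrm{p.v.}\int_{\R^d}\big(g(x)-g(y)\big)K(x-y)\dd y .
\end{equation}
The operator $\cA$ is a multiple of $(-\Delta)^{\alpha/2}$. The quadratic form of $L_m^{-1}$ is
\[
\cV(f)=\sup\Big\{2\int_Df\cdot g\dd x-\cE_m(g,g):\ g\in C_c^\infty(D;\R^{n-1})\Big\}.
\]

\begin{Theorem}\label{Thm:CLT}
Let $n\in\{2,3\}$, and assume \eqref{eq:J} and $m(\beta)>0$. Let $D$ be a bounded Lipschitz domain and $\Lambda_R=RD\cap\Z^d$. For bounded continuous $f:D\to\R^{n-1}$, set
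\[
\Phi_R(f)=R^{-\frac{d+\alpha}2}\sum_{x\in\Lambda_R}f(x/R)\cdot\vp_x .
\]
Then
\[
\lim_{R\to\infty}\big\la e^{\Phi_R(f)}\big\ra_{\Lambda_R}=\exp\Big(\frac{\cV(f)}{2\beta}\Big).
\]
In particular, the finite-dimensional distributions and all moments of $\Phi_R$ converge to those of the centered Gaussian field with covariance $(\beta L_m)^{-1}$.
\end{Theorem}

The potential in \eqref{eq:Lm} is comparable to $\operatorname{dist}(x,\partial D)^{-\alpha}$, so it has the same scaling as $\cA$. Operators with such critical killing were studied in \cite{CKSV20,KSV24}. By those works, the boundary exponent of $L_m$ in smooth domains is the number $\gamma$ from \eqref{eq:gamma}, also when $\alpha\ge1$.

\subsection{Strategy of the proofs}

The origin of the potential is simple. Two distant regions inside $\Lambda$ interact through their magnetizations, which gives a factor $m^2$. The interaction of such a region with the exterior carries only one factor $m$. This mismatch is present on every scale.

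To make use of it, we read the Ward identity for local rotations (see \cite{AS80}) as a linear nonlocal equation for the two-point function:
\[
g(z)\la\sigma_z\ra=\beta\sum_x\Big\la\vp^1_z\vp^1_x\sum_yJ_{xy}\,\sigma_y\big(g(x)-g(y)\big)\Big\ra .
\]
We freeze the random coefficient $\sigma_y$ at the value $m$ inside $\Lambda$. Then we test with powers of an exact solution of the frozen equation. Freezing a nonlocal coefficient and comparing with a solution of the frozen problem is a technique from boundary regularity theory (see \cite{KW24,SW25}). There the coefficient is H\"older continuous across the boundary, and the exponent is $\alpha/2$. Here it is constant only on average, and it jumps at the boundary.

The main difficulty is that the correlations to be estimated are far smaller than the fluctuations of $\sigma$. Two facts resolve this. First, $\vp^1_x\vp^1_z$ has nonnegative conditional expectation given $\sigma$, so the freezing error is a \emph{relative} one. Second, block averages of $\sigma$ concentrate at $m$ faster than any power of the block size. We derive this from the Lee--Yang theorem, after splitting off a mean-field part of the interaction.

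The condition $\alpha<1$ makes the contribution of short bonds absolutely small. In Theorem~\ref{Thm:CLT} a bound in $L^2$ is enough, and the diamagnetic inequality provides it for all $\alpha<2$.

\subsection{Outline}

Section~\ref{sec:prelim} collects identities and inequalities for ferromagnets. In Section~\ref{sec:conc} we prove the concentration of block spins. The barriers are constructed in Section~\ref{sec:barriers}. Section~\ref{sec:freezing} contains the freezing estimate and the proof of Theorem~\ref{Thm:main}. We prove Theorem~\ref{Thm:CLT} in Section~\ref{sec:CLT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $n\in\{2,3\}$, \eqref{eq:J} holds, and $m>0$. Constants, including those hidden in $\lesssim$ and $\asymp$, may depend on $d,n,\alpha,J,\beta$. They never depend on $\Lambda$ or on lattice points. For a cube $Q$ we write $S_Q=(\sigma_Q,\vp_Q)$ for the average of $S_x$ over the lattice points of $Q$. We set
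\[
b_\Lambda(x)=\sum_{y\notin\Lambda}J_{xy},\qquad G_\Lambda(x,z)=\la\vp^1_x\vp^1_z\ra_\Lambda ,
\]
where $\vp^1$ is the first component of $\vp$. By symmetry, $\la\vp_x\cdot\vp_z\ra_\Lambda=(n-1)G_\Lambda(x,z)$.

A \emph{ferromagnet} on a finite set $\Lambda$ is a probability measure with weight
\begin{equation}\label{eq:ferro}
\exp\Big(\sum_{\{x,y\}\subset\Lambda}J'_{xy}S_x\cdot S_y+\sum_{x\in\Lambda}h_x\sigma_x\Big),\qquad J'_{xy}\ge0,\quad h_x\ge0 .
\end{equation}
The measure $\mu_\Lambda$ corresponds to $J'=\beta J$ and $h=\beta b_\Lambda>0$.

\subsection{Correlation inequalities and the Lee--Yang theorem}

\begin{Theorem}[\cite{SF71,DN75}]\label{Thm:LY}
Let $n\in\{2,3\}$ and $J'\ge0$. The integral of the weight \eqref{eq:ferro} does not vanish for complex fields with $\operatorname{Re}h_x>0$ for all $x\in\Lambda$.
\end{Theorem}

The next lemma is a variant of the inequalities in \cite{Dun76,KPV76}. We include its proof.

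\begin{Lemma}\label{Lem:corr}
\begin{itemize}
\item[(i)] The expectation $\la\sigma_x\ra_\Lambda$ is nonincreasing in $\Lambda$. The same holds in the presence of an additional uniform field $h\ge0$.
\item[(ii)] If $F\ge0$ is a bounded measurable function of $(\sigma_y)_y$, then $\la\vp^1_x\vp^1_zF\ra_\Lambda\ge0$.
\item[(iii)] For $x,y,z\in\Lambda$ we have $G_\Lambda(x,x)\ge c$ and $G_\Lambda(x,z)\ge cJ_{xy}G_\Lambda(y,z)$, where $c>0$.
\end{itemize}
Parts (ii) and (iii) also hold for $\Lambda=\HH$.
\end{Lemma}

\begin{proof}
Consider a ferromagnet, and let $\tau$ be one of the coordinates $\sigma$ or $\vp^1$. Write $\tau_x=r_x\epsilon_x$ with $r_x=|\tau_x|$. Write the remaining coordinates as $s_x\omega_x$, where $s_x=(1-r_x^2)^{1/2}$ and $|\omega_x|=1$.

Given $r$, the families $\epsilon$ and $\omega$ are independent. The first is an Ising model with couplings $J'_{xy}r_xr_y$. The second is an Ising or XY model with couplings $J'_{xy}s_xs_y$. One of them carries the field $h_xr_x$ or $h_xs_x$, respectively. Let $Z_1(r)$ and $Z_2(s)$ be their partition functions. The law of $r$ has density proportional to $Z_1Z_2$ with respect to a product measure.

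By the Griffiths--Ginibre inequalities \cite{Gin70}, $\partial_{r_x}\log Z_1$ is nondecreasing in $r$, and $\partial_{s_x}\log Z_2$ is nondecreasing in $s$. Hence $\partial_{r_x}\partial_{r_y}\log(Z_1Z_2)\ge0$ for $x\ne y$, and $r$ satisfies the FKG inequality \cite{FKG71}. Moreover, $\la\epsilon_x\,|\,r\ra$ and $\la\epsilon_x\epsilon_y\,|\,r\ra$ are nonnegative and nondecreasing in $r$.

Taking $\tau=\sigma$, we obtain
\[
\la\sigma_x\sigma_y\ra\ge\big\la\la\sigma_x|r\ra\la\sigma_y|r\ra\big\ra\ge\la\sigma_x\ra\la\sigma_y\ra .
\]
So $\la\sigma_x\ra$ is nondecreasing in each $h_y$. Letting $h_y\to\infty$ removes $y$ from $\Lambda$, which proves (i).

Now take $\tau=\vp^1$. Then $\sigma$ is a function of $(r,\omega)$, and (ii) follows. The conditional density of $S_x$ given the other spins is bounded below, so $G_\Lambda(x,x)=\la r_x^2\ra\ge c$. By Griffiths' inequalities,
\[
\la\epsilon_x\epsilon_z|r\ra\ge\la\epsilon_x\epsilon_y|r\ra\la\epsilon_y\epsilon_z|r\ra\ge\tanh(\beta J_{xy}r_xr_y)\la\epsilon_y\epsilon_z|r\ra .
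\]
Together with the FKG inequality, this gives
\[
G_\Lambda(x,z)\gtrsim J_{xy}\big\la r_x^2\,r_yr_z\la\epsilon_y\epsilon_z|r\ra\big\ra\ge J_{xy}\la r_x^2\ra\,G_\Lambda(y,z).
\]
Finally, (iii) passes to weak limits. So does (ii) for continuous $F$, and this implies (ii) for all $F$.
\end{proof}

\subsection{The Ward identity and the diamagnetic inequality}

For bounded $a_{xy}=-a_{yx}\in\R^{n-1}$ we define the current
\[
\cJ(a)=\sum_{x,y\in\Z^d}J_{xy}\,a_{xy}\cdot\vp_x\,\sigma_y=\sum_{\{x,y\}}J_{xy}\,a_{xy}\cdot(\vp_x\sigma_y-\sigma_x\vp_y).
\]
Here and below, $\{x,y\}$ runs over the pairs that meet $\Lambda$.

Let $g:\Z^d\to\R^{n-1}$ vanish outside $\Lambda$, and set $(\nabla g)_{xy}=g_x-g_y$. The vector field $\mathcal D_g=\sum_xg_x\cdot(\sigma_x\partial_{\vp_x}-\vp_x\partial_{\sigma_x})$ generates rotations of the spins. It maps $\sum_{\{x,y\}}J_{xy}S_x\cdot S_y$ to $-\cJ(\nabla g)$. Integration by parts gives the Ward identity
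\begin{equation}\label{eq:Ward}
\la\mathcal D_gF\ra_\Lambda=\beta\la F\cJ(\nabla g)\ra_\Lambda\qquad\text{for all smooth } F .
\end{equation}

The following inequality goes back to \cite{BFS79}. For $n=2$, the resulting bound on the variance of currents also follows from the duality formula in \cite{vEL23}.

\begin{Lemma}\label{Lem:dia}
Let $U_{xy}=U_{yx}^{T}$ be real $n\times n$ matrices of operator norm at most one. Then
\begin{equation}\label{eq:dia}
\Big\la\exp\Big(\beta\sum_{\{x,y\}}J_{xy}\,S_x\cdot(U_{xy}-I)S_y\Big)\Big\ra_\Lambda\le1 .
\end{equation}
In particular,
\begin{equation}\label{eq:current}
\la e^{\cJ(a)}\ra_\Lambda\le\exp\Big(\frac1{2\beta}\sum_{\{x,y\}}J_{xy}|a_{xy}|^2\Big),\qquad \la\cJ(a)^2\ra_\Lambda\le\frac1\beta\sum_{\{x,y\}}J_{xy}|a_{xy}|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
The left-hand side of \eqref{eq:dia} equals $Z(U)/Z(I)$, where $Z(U)$ is the integral of $\exp(\beta\sum J_{xy}S_x\cdot U_{xy}S_y)$. We expand the exponential. The moments of a given order of the uniform measure on the sphere are a positive multiple of the Gaussian ones, so they are sums over pairings. Hence $Z(U)$ is a sum of products of factors
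\[
\operatorname{tr}(U_{x_1x_2}\cdots U_{x_kx_1})\qquad\text{and}\qquad e\cdot U_{x_0x_1}\cdots U_{x_{k-1}x_k}e ,
\]
with nonnegative coefficients that do not depend on $U$. These factors have modulus at most $n$ and $1$, which are their values at $U=I$. This proves \eqref{eq:dia}.

Let $A_{xy}$ be the skew-symmetric matrix with $S_x\cdot A_{xy}S_y=\beta^{-1}a_{xy}\cdot(\vp_x\sigma_y-\sigma_x\vp_y)$. We take $U_{xy}=e^{A_{xy}}$ and use $\|e^{A_{xy}}-I-A_{xy}\|\le|a_{xy}|^2/(2\beta^2)$. This gives the first bound in \eqref{eq:current}. The second follows by replacing $a$ with $\pm ta$ and letting $t\to0$.
\end{proof}

\section{Concentration of block spins}\label{sec:conc}

In this section we prove the following estimate.

\begin{Proposition}\label{Prop:conc}
For all $\eta,k>0$ there is $C$ such that every cube $Q\subset\HH$ of side $\ell$ satisfies
\[
\mu_\HH\big(|S_Q-me|>\eta\big)\le C\ell^{-k}.
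\]
\end{Proposition}

We bound $|S_Q|$ from above, then from below, and finally control the direction of $S_Q$.

\begin{Lemma}\label{Lem:upper}
For every $\eta>0$ there are $c,C>0$ such that, for all finite $\Lambda$ and all cubes $Q\subset\Lambda$ of side $\ell$,
\[
\mu_\Lambda\big(|S_Q|>m+\eta\big)\le Ce^{-c\ell^d}.
\]
Moreover, $S_Q\to me$ in probability as $\ell\to\infty$, uniformly in $\Lambda\supset Q$.
\end{Lemma}

\begin{proof}
Choose $L$ such that $\la\sigma_0\ra_{[-L,L]^d}<m+\eta/4$. Choose $h>0$ so small that this remains true with an additional uniform field $h$. By Lemma~\ref{Lem:corr}(i), the same bound holds under $\mu_Q$ with field $h$ at all but $o(\ell^d)$ sites of $Q$. By convexity in $h$,
\[
\log\la e^{h\ell^d\sigma_Q}\ra_Q\le h\ell^d(m+\eta/4)+o(\ell^d).
\]
We have $\sum_{x\in Q}b_Q(x)=o(\ell^d)$. So the law of the spins in $Q$ under $\mu_\Lambda$ has density $e^{o(\ell^d)}$ with respect to any rotation of $\mu_Q$. Markov's inequality gives $\mu_\Lambda(S_Q\cdot u>m+\eta/2)\le Ce^{-c\ell^d}$ for each unit vector $u$. A finite net of such vectors yields the first claim. The second follows from the first and from $\la\sigma_Q\ra_\Lambda\ge m$.
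\end{proof}

\begin{Lemma}\label{Lem:lower}
For every $\eta\in(0,m)$ there are $c,C>0$ such that, for all finite $\Lambda$ and all cubes $Q\subset\Lambda$ of side $\ell$,
\[
\mu_\Lambda\big(|S_Q|<m-\eta\big)\le Ce^{-c\ell^{d-\alpha}}.
\]
\end{Lemma}

\begin{proof}
Let $j=c_1\ell^{-d-\alpha}$, with $c_1>0$ so small that $j\le J_{xy}$ for all $x\ne y\in Q$. Let $\mu'$ be the ferromagnet obtained from $\mu_\Lambda$ by subtracting $j$ from these couplings, and denote its expectation by $\la\cdot\ra'$. With $N=\beta j\ell^{2d}\asymp\ell^{d-\alpha}$ we have
\[
\dd\mu_\Lambda=Z^{-1}e^{N|S_Q|^2/2}\dd\mu',\qquad 1\le Z\le e^{N/2}.
\]
Therefore $\mu_\Lambda(|S_Q|<m-\eta)\le Z^{-1}e^{N(m-\eta)^2/2}$. It suffices to prove that $N^{-1}\log Z\to m^2/2$ along every sequence of pairs $Q\subset\Lambda$ with $\ell\to\infty$.

By Theorem~\ref{Thm:LY}, the function
\[
F(t)=N^{-1}\log\la e^{Nt\sigma_Q}\ra'
\]
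is holomorphic in $\{\operatorname{Re}t>0\}$. It satisfies $\operatorname{Re}F(t)\le\operatorname{Re}t$, and $|F(t)|\le t$ for real $t>0$. These functions thus form a normal family. Along a subsequence, $F\to F_\infty$ locally uniformly and $N^{-1}\log Z\to\zeta$.

For real $t\ge m$ we write
\[
F(t)=N^{-1}\log Z+N^{-1}\log\big\la e^{N(t\sigma_Q-|S_Q|^2/2)}\big\ra_\Lambda .
\]
The last term tends to $tm-m^2/2$. Indeed, the lower bound holds because $S_Q\to me$ in probability. For the upper bound, note that $N=o(\ell^d)$. By Lemma~\ref{Lem:upper}, the event $\{|S_Q|>m+\eta'\}$ is then negligible for every $\eta'>0$, and $s\mapsto ts-s^2/2$ is increasing on $[0,m]$.

Hence $F_\infty(t)=\zeta+tm-m^2/2$ for $t\ge m$. By analyticity, this holds for all $t>0$. Letting $t\downarrow0$ gives $\zeta=m^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:conc}]
We compare blocks on successive dyadic scales, in the manner of \cite{Dys69}. Let $Q_0=Q$ and $\ell_i=2^i\ell$. Let $i_*$ be the first index with $\ell_{i_*}\ge\operatorname{dist}(Q,\HH^c)$. For $1\le i\le i_*$, let $Q_i$ be a cube of side $\ell_i$ placed on top of $Q_{i-1}$. Let $Q_{i_*+1}\subset\HH^c$ be a cube of side $\ell_{i_*}$ within distance $C\ell_{i_*}$ of $Q_{i_*}$. We work in a finite set $\Lambda\subset\HH$ that contains $Q_0,\dots,Q_{i_*}$. Then $S_{Q_{i_*+1}}=e$.

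Fix $i\le i_*$ and an orthogonal matrix $U$. Choose $j\asymp\ell_i^{-d-\alpha}$ with $j\le J_{xy}$ on $Q_i\times Q_{i+1}$. We apply \eqref{eq:dia} with $U_{xy}=I+(j/J_{xy})(U-I)$ for these pairs, and $U_{xy}=I$ for all other pairs. This gives
\[
\big\la\exp\big(N_i\,S_{Q_i}\cdot(U-I)S_{Q_{i+1}}\big)\big\ra_\Lambda\le1,\qquad N_i\asymp\ell_i^{d-\alpha}.
\]

Suppose that $S_{Q_i}$ and $S_{Q_{i+1}}$ both have length at least $m/2$, and that their angle exceeds $\theta_i=\ell_i^{-(d-\alpha)/4}$. Then $S_{Q_i}\cdot(U-I)S_{Q_{i+1}}\ge c\theta_i^2$ for some $U$ in a fixed net of at most $C\ell_i^C$ orthogonal matrices. So this event has probability at most $C\ell_i^C\exp(-c\ell_i^{(d-\alpha)/2})$.

We sum over $i$ and use Lemma~\ref{Lem:lower} for the lengths. Outside an event of probability $C\ell^{-k}$, the angle between $S_Q$ and $e$ is at most $\sum_i\theta_i\lesssim\theta_0$. Combining this with Lemmas~\ref{Lem:upper} and~\ref{Lem:lower} proves the estimate for $\mu_\Lambda$. The event in question is open, so the estimate passes to $\mu_\HH$.
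\end{proof}

\section{Barriers for the frozen operator}\label{sec:barriers}

In this section and the next we assume $\alpha<1$. We write $H_s=\{y\in\R^d:y_d>s\}$ and $\kappa_s=\kappa_{H_s}$, so that $\kappa_s(x)=c(x_d-s)^{-\alpha}$. We also set $H=H_{1/2}$ and $b=b_\HH$. By \eqref{eq:J},
\begin{equation}\label{eq:b}
b(x)\asymp x_d^{-\alpha}\ \text{ on }\HH,\qquad b(x)/\kappa_{1/2}(x)\to1\ \text{ as } x_d\to\infty .
\end{equation}
The frozen operator is
\[
\cL g(x)=m\int_H\big(g(x)-g(y)\big)K(x-y)\dd y+b(x)g(x),\qquad x\in\HH .
\]

\subsection{Weights and tail estimates}

Fix a point $\xi\in\HH$ and an integer $\ell\ge1$. Fix also an exponent $p$ with
\begin{equation}\label{eq:p}
d-\alpha<\nu:=p(d-\alpha+\gamma)<d .
\end{equation}
This holds for all $p$ near $1$, and it implies $\gamma p<\alpha$. From now on constants may depend on $p$, but not on $\xi$ or $\ell$. For $y\in\R^d$ and $t>0$ we define
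\begin{gather*}
r(y)=|y-\xi|+\ell,\qquad \rho(y)=(|y_d|+\ell)\wedge r(y),\qquad q(t)=t^{\alpha-d}\Big(1\wedge\frac{\xi_d+\ell}{t}\Big)^\gamma,\\
W=(\rho/r)^\gamma q(r),\qquad w=W^p .
\end{gather*}
The functions $r$ and $\rho$ are $1$-Lipschitz and at least $\ell$. So $r$, $\rho$ and $w$ change only by bounded factors when $y$ moves by at most $10\ell$, or by at most $\rho(y)/2$.

\begin{Lemma}\label{Lem:tail}
Let $\varrho$ be $1$-Lipschitz with $0\le\varrho\le r$, and let $V=(\varrho/r)^\gamma q(r)$. If $\varrho(x)>0$, then
\begin{equation}\label{eq:tail}
\int_{|y-x|>\varrho(x)/2}V(y)^pK(x-y)\dd y\lesssim V(x)^p\varrho(x)^{-\alpha}.
\end{equation}
Moreover, for every $k>d+1$,
\begin{equation}\label{eq:sums}
\sum_{y\in\Z^d}w\rho^{-\alpha}<\infty,\qquad\sum_{y\in\Z^d}w\rho^{-k}\le C_k\,\ell^{d+1-k}.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $r(y)\ge r(x)/2$ and $|y-x|>\varrho(x)/2$. Then $\varrho(y)\le3|x-y|$, and so $V(y)\lesssim V(x)(|x-y|/\varrho(x))^\gamma$. Since $\gamma p<\alpha$, this region satisfies \eqref{eq:tail}.

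Suppose that $r(y)<r(x)/2$. Then $|x-y|>r(x)/2$ and $V(y)^p\le q(r(x))^p(r(x)/|y-\xi|)^\nu$. Since $\nu<d$, this region contributes at most $Cq(r(x))^pr(x)^{-\alpha}\le CV(x)^p\varrho(x)^{-\alpha}$.

For the first sum, we have $w\le C(\xi,\ell)|y|^{-\nu}$. Since $\alpha<1$, the sum of $\rho^{-\alpha}$ over $\{|y|\le t\}$ is $O(t^{d-\alpha})$. So the series converges, because $\nu>d-\alpha$.

For the second sum, we use
\[
w\rho^{-k}\le r^{-\nu}\rho^{1-k}\le r^{-\nu}(|y_d|+\ell)^{1-k}+r^{1-k}.
\]
Since $\nu>d-1$, the sums of $r^{-\nu}$ over horizontal hyperplanes are uniformly bounded. The claim follows.
\end{proof}

We call a Lipschitz function $g$ on $\overline H$ \emph{$B$-admissible} if $0\le g\le Bw$ and $|\nabla g|\le Bw/\rho$. In this case
\[
|g(x)-g(y)|\lesssim Bw(x)\frac{|x-y|}{\rho(x)}\qquad\text{for } |x-y|\le\rho(x)/2 .
\]
Using $\alpha<1$ and \eqref{eq:tail}, we obtain for $x\in\HH$ and $0<\lambda\le1/2$
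\begin{align}
\int_{H\cap B_{\lambda\rho(x)}(x)}|g(x)-g(y)|K(x-y)\dd y&\lesssim B\lambda^{1-\alpha}w(x)\rho(x)^{-\alpha},\label{eq:near}\\
\int_H|g(x)-g(y)|K(x-y)\dd y&\lesssim Bw(x)\rho(x)^{-\alpha}.\label{eq:all}
\end{align}
The same bounds hold for the corresponding sums over $y\in\HH$, with $J$ in place of $K$.

\subsection{Construction of the barriers}

We use the following case of \cite[Theorem 1.1]{KSV24}, namely the one with a constant boundary factor in the jump kernel (see also \cite{CKSV20}). The case $d=1$ also follows from $d=2$ by integrating out the tangential variable.

\begin{Theorem}\label{Thm:KSV}
Let $D=H_0$, and let $\gamma$ solve \eqref{eq:gamma}. The closure of the form \eqref{eq:form} on $C_c^\infty(H_0)$ has a Green function, and this function is comparable to $\cG$ on $H_0\times H_0$.
\end{Theorem}

\begin{Proposition}\label{Prop:barrier}
Let $p\ne1$ satisfy \eqref{eq:p}. There are $B,c_*,\ell_*>0$ such that, for all $\ell\ge\ell_*$ and $\xi\in\HH$, there exists a $B$-admissible function $g$ with the following properties.
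\begin{itemize}
\item[(i)] If $p<1$, then $\cL g\ge c_*w\rho^{-\alpha}$ on $\HH$.
\item[(ii)] If $p>1$, then $\cL g\le-c_*w\rho^{-\alpha}+B\ind_{\{|x-\xi|\le6\ell\}}$ on $\HH$, and $g\ge c_*w$ on $\{x_d\ge4\ell\}$.
\end{itemize}
\end{Proposition}

\begin{proof}
In case (i), let $s=-2\ell$ and $\xi'=\xi$. In case (ii), let $s=2\ell$ and $\xi'=\xi+4\ell e_d$. In both cases $\xi'_d-s=\xi_d+2\ell$. Fix a smooth probability density $\chi$ supported in the unit ball, and set $\chi_\ell=\ell^{-d}\chi(\cdot/\ell)$ and $f=\chi_\ell(\cdot-\xi')$.

\smallskip
\textbf{Step 1:} We solve the frozen problem in $H_s$. Let $u$ be the Green potential of $f/m$ for the form \eqref{eq:form} with $D=H_s$, extended by zero. Then
\begin{equation}\label{eq:u}
m\cA u+(1-m)\kappa_su=f\quad\text{in } H_s
\end{equation}
in the weak sense. Let $\varrho(y)=(y_d-s)_+\wedge r(y)$. Integrating the bounds of Theorem~\ref{Thm:KSV} against $f$ gives
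\begin{equation}\label{eq:usize}
u\asymp(\varrho/r)^\gamma q(r)\quad\text{in }\R^d .
\end{equation}

Next, we claim that $u\in C^1(H_s)$ and
\begin{equation}\label{eq:ugrad}
|\nabla u|\lesssim u/\varrho\quad\text{in } H_s .
\end{equation}
Rescale $B_{\varrho(x)/2}(x)$ to the unit ball and divide by $u(x)$. By \eqref{eq:usize} and by \eqref{eq:tail} with $p=1$, the rescaled solution is bounded in the ball and has a bounded tail. The rescaled potential is bounded in $C^1$. So is the rescaled right-hand side, since $\varrho(x)\asymp\ell$ and $u(x)\asymp\ell^{\alpha-d}$ whenever the ball meets the support of $f$. Finitely many applications of the interior Schauder estimates for the fractional Laplacian (see \cite[Chapter 2]{FRRO24}) yield \eqref{eq:ugrad}. In particular, \eqref{eq:u} holds pointwise.

\smallskip
\textbf{Step 2:} We pass to the power $v=u^p$. Let $M=m$ on $H_s$ and $M=1$ elsewhere. For $x\notin\partial H_s$ we set
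\[
F(x)=m\cA v(x)+(1-m)\kappa_s(x)v(x),
\]
where the last term is zero outside $H_s$. Let $\Theta(t)=1+p(t-1)-t^p$. For $x\in H_s$, equation \eqref{eq:u} gives
\begin{align*}
F(x)&=\int\big(v(x)-v(y)\big)M(y)K(x-y)\dd y\\
&=pu(x)^{p-1}f(x)+v(x)\int\Theta\Big(\frac{u(y)}{u(x)}\Big)M(y)K(x-y)\dd y .
\end{align*}
The function $\Theta$ has the sign of $1-p$, and $|\Theta|\ge c$ on $[0,1/2]$.

The set $\{u\le u(x)/2\}$ contains $H_s^c$. If $x_d-s\ge r(x)$, then by \eqref{eq:usize} it also contains the complement of $B_{Cr(x)}(x)$ for a large constant $C$. In either case, the integral of $K(x-\cdot)$ over this set is at least $c\varrho(x)^{-\alpha}$. Hence, in $H_s$,
\begin{equation}\label{eq:F}
F\ge cv\varrho^{-\alpha}\quad\text{if } p<1,\qquad F\le-cv\varrho^{-\alpha}+C\ind_{B_\ell(\xi')}\quad\text{if } p>1 .
\end{equation}

\smallskip
\textbf{Step 3:} We prove (i). On $H$ we have $\varrho\asymp\rho$ and $v\asymp w$, so $g=v|_{\overline H}$ is admissible.

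Suppose that $x_d<\lambda\rho(x)$. Then \eqref{eq:b} and \eqref{eq:all} give $\cL g\ge(c\lambda^{-\alpha}-C)w\rho^{-\alpha}$ at $x$. We fix $\lambda$ so small that this is at least $w\rho^{-\alpha}$.

Suppose that $x_d\ge\lambda\rho(x)$, so that $x_d\ge\lambda\ell$. We use $m(v(x)-v(y))\le v(x)$ for $y\in H_s\setminus H$. Together with \eqref{eq:b}, this gives
\[
\cL g(x)\ge F(x)+\big(b(x)-\kappa_{1/2}(x)\big)v(x)\ge F(x)-o(1)\,w(x)\rho(x)^{-\alpha}\qquad\text{as }\ell\to\infty .
\]
Now (i) follows from \eqref{eq:F}.

\smallskip
\textbf{Step 4:} We prove (ii). Let $g=v*\chi_\ell$. Here $\varrho\le\rho$, so $v\lesssim w$. Therefore $g\lesssim w$ and $|\nabla g|\lesssim w/\ell$ everywhere. On $\{y_d\ge3\ell\}$ we have $\varrho\asymp\rho$. Therefore $g\asymp w$ and $|\nabla g|\lesssim w/\rho$ on $\{y_d\ge4\ell\}$. Since $\rho\le5\ell$ on the rest of $H$, the function $g$ is admissible. It vanishes on $\{y_d\le\ell\}$.

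We claim that
\begin{equation}\label{eq:F2}
F\le-cw\rho^{-\alpha}+C\ind_{B_\ell(\xi')}\qquad\text{a.e. in } H_{-\ell}.
\end{equation}
In $H_s$ this follows from \eqref{eq:F}, because $\varrho\le\rho$ and $\gamma p<\alpha$ imply $v\varrho^{-\alpha}\gtrsim w\rho^{-\alpha}$. For $-\ell<x_d<s$ we have $F(x)=-m\int v(y)K(x-y)\dd y$. Restricting this integral to $B_\ell(x+5\ell e_d)$ gives $F(x)\le-cw(x)\ell^{-\alpha}$. This proves \eqref{eq:F2}.

The integral $\int|v(x)-v(y)|K(x-y)\dd y$ is locally bounded by a multiple of $|x_d-s|^{-\alpha}$, which is locally integrable. Hence $\cA g=(\cA v)*\chi_\ell$. Moreover, $\kappa_{1/2}(x)\le\kappa_s(y)$ whenever $y\in H_s\cap B_\ell(x)$. Since $g$ vanishes outside $H$, we obtain
\[
\cL g=m\cA g+(1-m)\kappa_{1/2}\,g+(b-\kappa_{1/2})g\le F*\chi_\ell+(b-\kappa_{1/2})g .
\]
By \eqref{eq:b} and the support of $g$, the last term is $o(1)\,w\rho^{-\alpha}$ as $\ell\to\infty$. Now (ii) follows from \eqref{eq:F2}.
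\end{proof}

\section{Freezing and two-sided correlation bounds}\label{sec:freezing}

We keep the notation of Section~\ref{sec:barriers}, and write $G=G_\HH$ and $\la\cdot\ra=\la\cdot\ra_\HH$. By Lemma~\ref{Lem:corr}, $G\ge0$.

\subsection{The freezing estimate}

\begin{Proposition}\label{Prop:freeze}
Let $p$ satisfy \eqref{eq:p}, and let $B,\eta,k>0$. There is $\ell_*$ such that, for all $\ell\ge\ell_*$, all $\xi,z\in\HH$ and all $B$-admissible $g$,
\[
\Big|\frac{\la\sigma_z\ra}{\beta}\,g(z)-\sum_{x\in\HH}G(x,z)\cL g(x)\Big|\le\eta\sum_{x\in\HH}G(x,z)w(x)\rho(x)^{-\alpha}+\ell^{-k}.
\]
\end{Proposition}

\begin{proof}
In this proof, constants may also depend on $B$.

\smallskip
\textbf{Step 1:} We first show that
\begin{equation}\label{eq:WardH}
\frac{\la\sigma_z\ra}{\beta}\,g(z)=\sum_{x\in\HH}\la\vp^1_z\vp^1_xY(x)\ra,\qquad Y(x)=\sum_{y\in\HH}J_{xy}\big(g(x)-g(y)\big)\sigma_y+b(x)g(x).
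\end{equation}
If $g$ has finite support in $\HH$, this is \eqref{eq:Ward} with $F=\vp^1_z$ and rotations in the $(\sigma,\vp^1)$-plane, after letting $\Lambda\uparrow\HH$. In general we apply this to $(g-t)_+$ and let $t\downarrow0$. Dominated convergence applies by \eqref{eq:all}, \eqref{eq:sums}, and the bound $b\lesssim\ell^\alpha\rho^{-\alpha}$.

\smallskip
\textbf{Step 2:} We compare $Y$ with $\cL g$. Consider the dyadic cubes in $\overline H$ of side at least one, in the grid with origin $(\frac12,\dots,\frac12)$. We partition $\overline H$ into the maximal such cubes $Q$ whose side is at most $\min_Q\sqrt\rho$. Since $\rho$ is $1$-Lipschitz, the cube $Q(y)$ containing $y$ has side comparable to $\sqrt{\rho(y)}$.

Fix $\lambda\in(0,1/4)$, and call $Q$ \emph{bad} if $|\sigma_Q-m|>\lambda$. Below, $o(1)$ refers to $\ell\to\infty$ with $\lambda$ fixed. It is uniform in all points.

Fix $x\in\HH$, and call $Q$ \emph{far} if $\operatorname{dist}(x,Q)\ge\lambda\rho(x)$. For large $\ell$, the other cubes lie in $B_{2\lambda\rho(x)}(x)$. By \eqref{eq:near}, they contribute at most $C\lambda^{1-\alpha}w(x)\rho(x)^{-\alpha}$ to $Y(x)$ and to $\cL g(x)$.

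Let $Q$ be far and $y\in Q$. Then $\rho(y)\le2|x-y|/\lambda$. So the side of $Q$ is both $o(1)\rho(y)$ and $o(1)|x-y|$. On $Q$, the functions $J(x-\cdot)$ and $K(x-\cdot)$ therefore equal $(1+o(1))K(x-y)$, and $g$ oscillates by $o(1)w(y)$. It follows that
\begin{align*}
&\Big|\sum_{y\in Q\cap\HH}J_{xy}\big(g(x)-g(y)\big)\sigma_y-m\int_Q\big(g(x)-g(y)\big)K(x-y)\dd y\Big|\\
&\qquad\le|\sigma_Q-m|\sum_{y\in Q\cap\HH}J_{xy}|g(x)-g(y)|+o(1)\int_Q\big(w(x)+w(y)\big)K(x-y)\dd y .
\end{align*}
By \eqref{eq:tail}, the last integrals add up to at most $C\lambda^{-\alpha}w(x)\rho(x)^{-\alpha}$. For the cubes that are not bad we use \eqref{eq:all}. Choosing first $\lambda$ small and then $\ell$ large, we arrive at
\begin{equation}\label{eq:YL}
|Y(x)-\cL g(x)|\le\eta\,w(x)\rho(x)^{-\alpha}+2\sum_{y\in\HH}J_{xy}|g(x)-g(y)|\,\ind_{\{Q(y)\text{ is bad}\}} .
\end{equation}

\smallskip
\textbf{Step 3:} Both sides of \eqref{eq:YL} are functions of $\sigma$. By Lemma~\ref{Lem:corr}(ii), we may integrate this inequality against $\vp^1_x\vp^1_z\dd\mu_\HH$. We then sum over $x$ and use \eqref{eq:WardH}. The first term on the right of \eqref{eq:YL} gives the first term in the claim.

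In the second term we use $|\vp^1_x\vp^1_z|\le1$ and sum over $x$ first. By \eqref{eq:all}, Proposition~\ref{Prop:conc} and \eqref{eq:sums}, its total contribution is at most
\[
C\sum_{y\in\HH}w(y)\,\mu_\HH\big(Q(y)\text{ is bad}\big)\le C\sum_{y\in\HH}w(y)\rho(y)^{-k-d-2}\le C\ell^{-k-1}.
\]
This is at most $\ell^{-k}$ for large $\ell$.
\end{proof}

\subsection{Proof of the correlation bounds}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $\xi\ne z\in\HH$, and write $R=|\xi-z|$ and $\cG=\cG(\xi,z)$. Since $\gamma<\alpha<1$, we have $R^{-d-1}\le\cG\le1$. By Lemma~\ref{Lem:corr}(iii), $J(\xi-z)\lesssim G(\xi,z)\le1$. So we may assume that $R$ is large.

Let $\theta\in(0,1/2)$ be so small that $p=1\pm\theta$ satisfy \eqref{eq:p}. Set $\ell=\lceil R^\theta\rceil$ and $k=(2d+3)/\theta$. Then
\[
\cG\lesssim W(z)\lesssim\ell^2\cG,\qquad W(\xi)=\ell^{\alpha-d},\qquad\rho(\xi)=\ell,\qquad\ell^{-k}\le R^{-1}\cG^2 .
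\]
Below, $C_d$ depends only on $d$, while implicit constants may depend on $\theta$.

For the upper bound, take $p=1-\theta$ and $g$ from Proposition~\ref{Prop:barrier}(i). We apply Proposition~\ref{Prop:freeze} with $\eta=c_*/2$ and obtain
\[
\frac{c_*}2\sum_{x\in\HH}G(x,z)w(x)\rho(x)^{-\alpha}\le\beta^{-1}g(z)+\ell^{-k}.
\]
We keep only the term $x=\xi$, for which $w\rho^{-\alpha}\ge\ell^{-d}$. This yields
\[
G(\xi,z)\lesssim\ell^{d+2}\cG^{1-\theta}\lesssim R^{C_d\theta}\cG .
\]

For the lower bound, take $p=1+\theta$ and $g$ from Proposition~\ref{Prop:barrier}(ii). Let $z'=z+4\ell e_d$. Then $g(z')\gtrsim w(z)\gtrsim\cG^{1+\theta}$ and $\la\sigma_{z'}\ra\ge m$. We apply Proposition~\ref{Prop:freeze} at $z'$ with $\eta=c_*$. The error $\ell^{-k}$ can be absorbed for large $R$, so
\[
\cG^{1+\theta}\lesssim\sum_{x\in\HH,\ |x-\xi|\le6\ell}G(x,z').
\]
Using Lemma~\ref{Lem:corr}(iii) once in each variable, we see that every term is at most $C\ell^{2(d+\alpha)}G(\xi,z)$. Hence $G(\xi,z)\gtrsim R^{-C_d\theta}\cG$.

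The theorem follows by choosing $\theta\le\eps/C_d$.
\end{proof}

\section{The scaling limit}\label{sec:CLT}

We return to the full range $\alpha<\min\{2,d\}$. We first show that it suffices to consider test functions of the form $L_mg$.

\begin{Lemma}\label{Lem:dense}
Let $D$ be a bounded Lipschitz domain. Then $L_mC_c^\infty(D)$ is dense in $L^2(D,\kappa_D^{-1}\dd x)$.
\end{Lemma}

\begin{proof}
Let $u\in L^2(D,\kappa_D\dd x)$ satisfy $\int uL_mg=0$ for all $g\in C_c^\infty(D)$. We must show that $u=0$. Extend $u$ by zero, so that $u\in L^2(\R^d)$. Let $\zeta\in C_c^\infty(D)$, and denote convolution with an even mollifier by a subscript $\delta$. We take $g=(\zeta^2u_\delta)_\delta$ and use
\[
\int\zeta^2u_\delta\,\cA u_\delta\ge-\frac12\iint u_\delta(x)u_\delta(y)\big(\zeta(x)-\zeta(y)\big)^2K(x-y)\dd x\dd y .
\]
After letting $\delta\to0$, the last integral extends only over $D\times D$. Hence
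\[
\Big(\frac1m-1\Big)\int_D\kappa_D\zeta^2u^2\le\frac12\int_Du^2\,\Gamma_\zeta,\qquad\Gamma_\zeta(x)=\int_D\big(\zeta(x)-\zeta(y)\big)^2K(x-y)\dd y .
\]

Choose $0\le\zeta\le1$ with $|\nabla\zeta|\le C/t$ and $\zeta=1$ where $\operatorname{dist}(\cdot,\partial D)\ge t$. Then $\Gamma_\zeta\to0$ pointwise as $t\to0$. Moreover, $\Gamma_\zeta\lesssim\operatorname{dist}(\cdot,\partial D)^{-\alpha}\lesssim\kappa_D$ by the exterior cone condition. Since $m<1$, dominated convergence gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:CLT}]
We write $\bar x=x/R$ and $\la\cdot\ra=\la\cdot\ra_{\Lambda_R}$. All sums run over $\Lambda_R$. Set
\[
b_R(\bar x)=R^\alpha b_{\Lambda_R}(x),\qquad K_R(\bar x,\bar y)=R^{d+\alpha}J_{xy}.
\]
Then $b_R\ge c>0$, and $b_R-\kappa_D\to0$ locally uniformly in $D$. Also $K_R\asymp K(\bar x-\bar y)$, and the ratio tends to one away from the diagonal.

\smallskip
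\textbf{Step 1:} We collect three estimates. First, we apply \eqref{eq:current} with $a_{xy}=R^{-(d+\alpha)/2}f(\bar x)/b_{\Lambda_R}(x)$ for $x\in\Lambda_R$ and $y\notin\Lambda_R$, and with $a=0$ inside $\Lambda_R$. Then $\cJ(a)=\Phi_R(f)$, so
\begin{equation}\label{eq:Phi}
\la e^{\Phi_R(f)}\ra\le\exp\Big(\frac{R^{-d}}{2\beta}\sum_x\frac{|f(\bar x)|^2}{b_R(\bar x)}\Big).
\end{equation}
For bounded continuous $f$, all exponential moments of $\Phi_R(f)$ are thus bounded uniformly in $R$, and
\begin{equation}\label{eq:Phi2}
\limsup_{R\to\infty}\la\Phi_R(f)^2\ra\le\frac1\beta\int_D\frac{|f|^2}{\kappa_D}\dd x .
\end{equation}

Second, for an antisymmetric kernel $P$ with values in $\R^{n-1}$ we define
\[
T_R(P)=R^{-\frac{d+\alpha}2-d}\sum_{x,y}P(\bar x,\bar y)\cdot\vp_x\,\sigma_y .
\]
This is again a current, and \eqref{eq:current} gives
\begin{equation}\label{eq:T}
\la T_R(P)^2\ra\le\frac{R^{-2d}}{\beta}\sum_{x\ne y}\frac{|P(\bar x,\bar y)|^2}{K_R(\bar x,\bar y)}\lesssim\sup|P|^2 .
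\end{equation}

Third, let $h$ be bounded and continuous on $D$. Applying Lemma~\ref{Lem:upper} to small macroscopic cubes, we get
\begin{equation}\label{eq:LLN}
R^{-d}\sum_yh(\bar y)\sigma_y\to m\int_Dh\dd y\qquad\text{in } L^4 .
\end{equation}

\smallskip
\textbf{Step 2:} We freeze the coefficient in the Ward identity. We claim that every continuous antisymmetric $P$ on $\overline D\times\overline D$ satisfies
\begin{equation}\label{eq:TP}
T_R(P)-m\,\Phi_R\Big(\int_DP(\cdot,y)\dd y\Big)\to0\qquad\text{in } L^2 .
\end{equation}
If $P(x,y)=\sum_if_i(x)h_i(y)$ is a polynomial, then $T_R(P)=\sum_i\Phi_R(f_i)\,R^{-d}\sum_yh_i(\bar y)\sigma_y$. In this case \eqref{eq:TP} follows from \eqref{eq:Phi} and \eqref{eq:LLN}. In general we approximate $P$ uniformly by antisymmetric polynomials, and use \eqref{eq:Phi2} and \eqref{eq:T}.

Now let $g\in C_c^\infty(D;\R^{n-1})$ and $g^R_x=R^{-(d-\alpha)/2}g(\bar x)$. We separate the interior bonds from the exterior ones and find
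\[
\cJ(\nabla g^R)=T_R(P^R)+\Phi_R(b_Rg),\qquad P^R(\bar x,\bar y)=\big(g(\bar x)-g(\bar y)\big)K_R(\bar x,\bar y).
\]
Let $P_\lambda(x,y)=(g(x)-g(y))(|x-y|\vee\lambda)^{-d-\alpha}$. The first inequality in \eqref{eq:T} gives
\[
\limsup_{R\to\infty}\la T_R(P^R-P_\lambda)^2\ra\le C\lambda^{2-\alpha}.
\]
As $\lambda\to0$, the function $\int_DP_\lambda(\cdot,y)\dd y$ converges uniformly on $D$ to $L_mg-m^{-1}\kappa_Dg$. By \eqref{eq:Phi}, we also have $\Phi_R(b_Rg)-\Phi_R(\kappa_Dg)\to0$ in $L^2$. We apply \eqref{eq:TP} to $P_\lambda$, and let first $R\to\infty$ and then $\lambda\to0$. This proves
\begin{equation}\label{eq:frozen}
\cJ(\nabla g^R)-m\,\Phi_R(L_mg)\to0\qquad\text{in } L^2 .
\end{equation}

\smallskip
\textbf{Step 3:} We conclude. Let $f=L_mg$, which is bounded and continuous on $D$, and let $\psi_R(t)=\la e^{t\Phi_R(f)}\ra$. The Ward identity \eqref{eq:Ward} with $F=e^{t\Phi_R(f)}$ reads
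\[
\beta\big\la F\cJ(\nabla g^R)\big\ra=t\Big\la F\,R^{-d}\sum_xf(\bar x)\cdot g(\bar x)\,\sigma_x\Big\ra .
\]
We have $\int_Df\cdot g=\cE_m(g,g)=\cV(f)$. By \eqref{eq:frozen}, \eqref{eq:LLN} and \eqref{eq:Phi}, it follows that
\[
\beta\psi_R'(t)=t\,\cV(f)\psi_R(t)+o(1)
\]
locally uniformly in $t$. Since $\psi_R(0)=1$, we obtain $\psi_R(t)\to\exp(t^2\cV(f)/(2\beta))$.

Finally, let $f$ be any bounded continuous function. The map $\sqrt{\cV}$ is a seminorm, and $\cV(f)\le m\int_D|f|^2\kappa_D^{-1}$. By Lemma~\ref{Lem:dense} and \eqref{eq:Phi2}, $\Phi_R(f)$ converges in law to a centered Gaussian variable with variance $\cV(f)/\beta$. By \eqref{eq:Phi}, the exponential moments converge as well. The joint statements follow from the linearity of $\Phi_R$.
\end{proof}

\begin{thebibliography}{CKSV20}
\small

\bibitem[AS80]{AS80} M.~Aizenman and B.~Simon. Local Ward identities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.} 77 (1980).

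\bibitem[BCS24]{BCS24} L.~Bianchi, L.~S.~Cardinale, and E.~de~Sabbata. Defects in the long-range $O(N)$ model. arXiv:2412.08697.

\bibitem[BM84]{BM84} P.~M.~Bleher and P.~Major. Renormalization of Dyson's hierarchical vector valued $\phi^4$ model at low temperatures. \emph{Comm. Math. Phys.} 95 (1984).

\bibitem[BM88]{BM88} P.~M.~Bleher and P.~Major. The large-scale limit of Dyson's hierarchical vector-valued model at low temperatures. The non-Gaussian case. Part II. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 49 (1988).

\bibitem[BFS79]{BFS79} D.~Brydges, J.~Fr\"ohlich, and E.~Seiler. On the construction of quantized gauge fields. I. General results. \emph{Ann. Physics} 121 (1979).

\bibitem[CS98]{CS98} Z.-Q.~Chen and R.~Song. Estimates on Green functions and Poisson kernels for symmetric stable processes. \emph{Math. Ann.} 312 (1998).

\bibitem[CKSV20]{CKSV20} S.~Cho, P.~Kim, R.~Song, and Z.~Vondra\v{c}ek. Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings. \emph{J. Math. Pures Appl.} 143 (2020).

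\bibitem[DW20]{DW20} P.~Dario and W.~Wu. Massless phases for the Villain model in $d\ge3$. arXiv:2002.02946.

\bibitem[Dun76]{Dun76} F.~Dunlop. Correlation inequalities for multicomponent rotators. \emph{Comm. Math. Phys.} 49 (1976).

\bibitem[DN75]{DN75} F.~Dunlop and C.~M.~Newman. Multicomponent field theories and classical rotators. \emph{Comm. Math. Phys.} 44 (1975).

\bibitem[Dys69]{Dys69} F.~J.~Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.} 12 (1969).

\bibitem[vEL23]{vEL23} D.~van Engelenburg and M.~Lis. On the duality between height functions and continuous spin models. arXiv:2303.08596.

\bibitem[FRRO24]{FRRO24} X.~Fern\'andez-Real and X.~Ros-Oton. \emph{Integro-Differential Elliptic Equations}. Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem[FKG71]{FKG71} C.~M.~Fortuin, P.~W.~Kasteleyn, and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} 22 (1971).

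\bibitem[FILS78]{FILS78} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb, and B.~Simon. Phase transitions and reflection positivity. I. General theory and long range lattice models. \emph{Comm. Math. Phys.} 62 (1978).

\bibitem[Gin70]{Gin70} J.~Ginibre. General formulation of Griffiths' inequalities. \emph{Comm. Math. Phys.} 16 (1970).

\bibitem[GP26]{GP26} B.~Girault and M.~F.~Paulos. Interfaces in long range CFT$_1$. arXiv:2611.34705.

\bibitem[KW24]{KW24} M.~Kim and M.~Weidner. Optimal boundary regularity and Green function estimates for nonlocal equations in divergence form. arXiv:2408.12987.

\bibitem[KSV24]{KSV24} P.~Kim, R.~Song, and Z.~Vondra\v{c}ek. Sharp two-sided Green function estimates for Dirichlet forms degenerate at the boundary. \emph{J. Eur. Math. Soc.} 26 (2024).

\bibitem[Kul97]{Kul97} T.~Kulczycki. Properties of Green function of symmetric stable processes. \emph{Probab. Math. Statist.} 17 (1997).

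\bibitem[KP76]{KP76} H.~Kunz and C.-E.~Pfister. First order phase transition in the plane rotator ferromagnetic model in two dimensions. \emph{Comm. Math. Phys.} 46 (1976).

\bibitem[KPV76]{KPV76} H.~Kunz, C.-E.~Pfister, and P.-A.~Vuillermot. Inequalities for some classical spin vector models. \emph{J. Phys. A} 9 (1976).

\bibitem[NW18]{NW18} C.~M.~Newman and W.~Wu. Gaussian fluctuations for the classical XY model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).

\bibitem[SF71]{SF71} M.~Suzuki and M.~E.~Fisher. Zeros of the partition function for the Heisenberg, ferroelectric, and general Ising models. \emph{J. Math. Phys.} 12 (1971).

\bibitem[SW25]{SW25} P.~Svinger and M.~Weidner. Dirichlet heat kernel estimates for parabolic nonlocal equations. arXiv:2512.01919.

\end{thebibliography}

\end{document}
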